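\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}\newcommand{\E}{\mathbb E}\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}\newcommand{\M}{\mathcal M}\newcommand{\eps}{\varepsilon}
\newcommand{\wE}{\widehat E}\newcommand{\wpsi}{\widehat\psi}
\newcommand{\op}{\mathrm{op}}\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Multiscale delocalization]{Multiscale delocalization and central limit theorems for stationary Gaussian fields with arbitrary spectrum}
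\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maini recently characterized the central limit theorem for Fourier--Hermite functionals of stationary Gaussian fields by spectral delocalization, under hypotheses of localization, Fourier control and doubling. We introduce a multiscale form of delocalization and prove that it implies asymptotic normality, on any second countable locally compact Abelian group, with none of these hypotheses. For boxes in $\Z^d$, and for polytopes and piecewise polynomial windows in $\R^d$, it is also necessary, for every spectral measure and every frequency; both may vary with the size of the window. We show that some restriction on the window is unavoidable for this converse.

The criterion applies to all polynomials of the field and, for ergodic fields satisfying a variance bound, to all square-integrable functions. At frequency zero, for an ergodic field and a function of even Hermite rank $Q\ge4$, the central limit theorem holds if and only if the $L^2$ mean of the covariance is negligible with respect to its $L^Q$ mean.
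\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Sums and integrals of nonlinear functions of a stationary Gaussian field occur throughout time series analysis and random geometry. Their fluctuations are Gaussian when the covariance is sufficiently integrable \cite{BM}. They can be non-Gaussian when it decays slowly \cite{DM,Ta,Ro}, and oscillations can restore the Gaussian limit \cite{MN}. Maini \cite{M} has traced these behaviours to one property of the spectral measure, subject to regularity hypotheses. Here we give a criterion that does not need those hypotheses.

Let $E$ be a second countable Hausdorff locally compact Abelian group with Haar measure $\mu$. Give its dual $\wE$ a compatible invariant metric. We write $|\lambda|$ for the distance from $\lambda$ to $0$, and $B_\eps(\lambda)$ for open balls. For $T$ in an unbounded subset of $[1,\infty)$, let $X_T$ be a measurable, real, centered, stationary Gaussian field on $E$, with unit variance and continuous covariance
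\[
C_T(x)=\int_{\wE}e^{i\langle x,\lambda\rangle}G_T(d\lambda).
\]
Take a real window $\psi_T\in L^1(\mu)$, a frequency $z_T\in\wE$, and a real function $\varphi=\sum_{q\ge1}c_qH_q$, where the $H_q$ are the Hermite polynomials and $\sum q!c_q^2<\infty$. We study
\[
F_T=\int_E\varphi(X_T(x))\,\psi_T(x)\,e^{-i\langle x,z_T\rangle}\mu(dx)=\sum_{q\ge1}c_qF_{T,q},
\]
where $F_{T,q}$ is the functional corresponding to $H_q$. As in \cite{M}, two regimes are of special interest.
\begin{enumerate}
\item[\textbf{a)}] $E=\T^d$, $\mu(E)=1$ and $\psi_T\equiv1$. We put $v_T=1$ and $E_T=E$.
\item[\textbf{b)}] $E=\R^d$ or $\Z^d$, with Lebesgue or counting measure, and $\psi_T=\psi(\cdot/T)$. Here $\psi$ is a.e.\ continuous and $|\psi(x)|\le C(1+\|x\|)^{-d-\delta}$ for some $\delta\in(0,1)$. We put $v_T=T^d$ and $E_T=E\cap[-T,T]^d$.
\end{enumerate}
The duals carry their usual metrics. In both regimes we allow $G_T$ and $z_T$ to depend on $T$.

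\medskip\noindent\textbf{Some notation.}
The symbols $\lesssim$ and $\asymp$ denote bounds, valid for large $T$, with constants independent of $T$. We set $\wpsi_T(\lambda)=\int\psi_T(x)e^{i\langle x,\lambda\rangle}\mu(dx)$ and
\[
V_{T,q}=\int|\wpsi_T(\lambda-z_T)|^2G_T^{*q}(d\lambda),\qquad
\sigma_T^2=\E|F_T|^2=\sum_q q!c_q^2V_{T,q},\qquad
\omega_{T,q}=\frac{q!c_q^2V_{T,q}}{\sigma_T^2}.
\]
We assume $\sigma_T>0$ and put $\widetilde F_T=F_T/\sigma_T$. The weights are \emph{tight} if $\lim_{L\to\infty}\limsup_T\sum_{q>L}\omega_{T,q}=0$.

We call $\widetilde F_T$ \emph{asymptotically Gaussian} if every limit point of its law, as $T\to\infty$, is a Gaussian law on $\C=\R^2$, possibly degenerate. When the weights are tight, $|\widetilde F_T|^2$ is uniformly integrable as $T\to\infty$, by hypercontractivity. If $z_T=-z_T$, the property then means convergence to a standard real Gaussian $N$. If $\E[\widetilde F_T^2]\to0$, it means convergence to a standard complex Gaussian $N_\C$.

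\subsection{Motivations}\label{sec:mot}

Fix $q\ge2$. Under $\PP$, let $S_1,\dots,S_q$ be a random walk on $\wE$ with step law $G_T$. The window defines a new law for the walk:
\[
d\Q_{T,q}=V_{T,q}^{-1}\,|\wpsi_T(S_q-z_T)|^2\,d\PP .
\]
The main theorem of \cite{M}, Theorem~5.9 there, concerns $\varphi=H_q$ and a fixed frequency. It makes three assumptions, with constants independent of $T$.
\begin{enumerate}
\item[(L)] $V_{T,q}>0$ for large $T$, and $\lim_{R\to\infty}\limsup_T\Q_{T,q}(|S_q-z_T|>R/T)=0$.
\item[(F)] $|\wpsi_T|\le C\wpsi_T(0)$ everywhere, and $\operatorname{Re}\wpsi_T\ge c\,\wpsi_T(0)>0$ on $B_{a/T}(0)$.
\item[(D)] $0<G_T^{*q}(B_{2\eps}(z_T))\le C\,G_T^{*q}(B_\eps(z_T))$ for $\eps<\eps_0$.
\end{enumerate}
It is expressed through the ratios
\begin{equation}\label{eq:beta}
\beta_T(R)=\max_{1\le r<q}\ \sup_{\lambda}\frac{G_T^{*r}(B_{R/T}(\lambda))\,G_T^{*(q-r)}(B_{R/T}(z_T-\lambda))}{G_T^{*q}(B_{R/T}(z_T))}.
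\end{equation}
The CLT holds if $\beta_T(R)\to0$ for all $R$, and only if $\beta_T(R)\to0$ for small $R$. The two conditions coincide when $\wE$ is discrete or $G_T$ is fixed.

This leaves three questions. First, (L) and (D) are restrictive even for ordinary partial sums. Without (L) the variance can come from many scales at once, and then \eqref{eq:beta} does not decide the CLT (Proposition~\ref{prop:edge}). Second, for varying $G_T$ the two conditions differ, and no condition on $G_T$ and $z_T$ alone can close the gap (Example~\ref{ex:gap}). Third, for a general $\varphi$ the results of \cite{M} are sufficient conditions only, and they require $C\in L^p$ for some finite $p$.

\subsection{Main result and its meaning in regimes a) and b)}

For $1\le r<q$ put
\[
U=S_r,\qquad W=z_T-(S_q-S_r).
\]
These are the positions at time $r$ of the walk run forwards from $0$ and backwards from $z_T$. Their difference $U-W=S_q-z_T$ is the amount by which the walk misses its target. The idea is to measure concentration at the scale of this miss, instead of at the fixed scale $1/T$.

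A \emph{gauge} is an even continuous function $\wE\to[0,\infty)$. Fix gauges $|\cdot|_1,\dots,|\cdot|_m$. Unless we say otherwise, $m=1$ and $|\cdot|_1=|\cdot|$.

\begin{definition}
A \emph{$\kappa$-trap} for $|\cdot|_j$ is a set of pairs $(u,w)\in\wE^2$ of one of the forms
\[
\{|u-\alpha|_j\le\rho\le|u-w|_j+\kappa\},\qquad\{|w-\alpha|_j\le\rho\le|u-w|_j+\kappa\},
\]
where $\alpha\in\wE$ and $\rho\ge0$. Define
\[
\Delta_{T,q}=\max_{1\le r<q}\ \sup\ \Q_{T,q}\big((U,W)\in\Gamma_1\cap\dots\cap\Gamma_m\big),
\qquad \Delta_T=\sum_{q\ge2}\omega_{T,q}\Delta_{T,q},
\]
where $\Gamma_j$ ranges over the $(1/T)$-traps for $|\cdot|_j$. We set $\Delta_{T,q}=0$ if $V_{T,q}=0$. \emph{Multiscale delocalization} is the property $\Delta_T\to0$.
\end{definition}

For the default gauge, exchangeability of the steps gives
\[
\Delta_{T,q}=\max_{r}\ \sup_{\alpha,\rho}\ \Q_{T,q}\big(|S_r-\alpha|\le\rho\le|S_q-z_T|+1/T\big).
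\]

A compactly supported $\psi$ on $\R^d$ is \emph{polyhedral}, with directions $e_1,\dots,e_m\in\R^d\setminus\{0\}$, if there are nonzero polynomials $p_j$ in one variable such that
\begin{equation}\label{eq:poly}
\mathcal E(\xi)=\wpsi(\xi)\prod_{j=1}^m p_j(\langle e_j,\xi\rangle)
\end{equation}
is a finite sum of polynomials times exponentials. The indicator of a box is polyhedral, with the coordinate directions. The indicator of a simplex with vertices $y_0,\dots,y_d$ is polyhedral too, since its transform is a multiple of $\sum_k e^{i\langle y_k,\xi\rangle}/\prod_{l\ne k}\langle y_k-y_l,\xi\rangle$. The class is stable under sums and under multiplication by algebraic or trigonometric polynomials. It therefore contains all polytopes and all piecewise polynomial or trigonometric tapers on them.

\begin{theorem}[Theorem~\ref{thm:main} for polynomials]\label{thm:intro}
Let $\varphi$ be a polynomial, and let $G_T$ and $z_T$ be arbitrary.
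\begin{enumerate}
\item[(i)] On any group $E$, for any windows and any gauges, $\Delta_T\to0$ implies that $\widetilde F_T$ is asymptotically Gaussian.
\item[(ii)] In regime b), suppose either that $E=\R^d$, $\psi$ is polyhedral and $|\xi|_j=|\langle e_j,\xi\rangle|$, or that $E=\Z^d$, $\psi$ is the indicator of a box with sides parallel to the axes and $|\xi|_j=\dist(\xi_j,2\pi\Z)$, $j\le d$. Then
\[
\widetilde F_T\text{ is asymptotically Gaussian}\quad\Longleftrightarrow\quad\Delta_T\to0 .
\]
\end{enumerate}
\end{theorem}

Part (i) contains \cite[Theorem~5.9(i)]{M}. Wherever \cite{M} obtains an equivalence, our criterion reduces to the one given there (Proposition~\ref{prop:compare}). For boxes, part (ii) dispenses with the rectangular growth assumption of \cite[Theorem~6.6]{M}. Theorem~\ref{thm:main} also treats non-polynomial $\varphi$. It further gives the converse, with varying $G_T$, for indicators of balls in $\R^d$ under (L), and for Schwartz windows with nonzero integral under (L) and (D). An unconditional converse for all Schwartz windows is false (Example~\ref{ex:phase}).

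At frequency zero there is an explicit test, valid for every window with nonzero integral. In regimes a) and b), put
\[
\M_p=\Big(\frac1{\mu(E_T)}\int_{E_T}|C_T|^p\,d\mu\Big)^{1/p},\qquad
\gamma_p=\sup_\lambda G_T^{*p}(B_{1/T}(\lambda)).
\]
Both quantities depend on $T$. For a fixed field in regime b), $\gamma_1\to0$ means that $G$ has no atoms, that is, the field is ergodic.

\begin{theorem}\label{thm:zero}
Consider regime a), or regime b) with $\int\psi\ne0$, and let $z_T=0$. Assume that $\gamma_1\to0$ or that $\varphi$ is a polynomial.
\begin{enumerate}
\item[(i)] Let $\varphi$ have Hermite rank $Q\ge3$, and suppose that $Q$ is even or $C_T\ge0$. Then $\sigma_T^2\asymp v_T^2\M_Q^Q$, and
\[
\widetilde F_T\overset{\rm law}{\to}N\quad\Longleftrightarrow\quad \M_2=o(\M_Q).
\]
\item[(ii)] Let $c_2\ne0$. Then $\sigma_T\gtrsim v_T\M_2$, and $\widetilde F_T\overset{\rm law}{\to}N$ if and only if $v_T\gamma_1=o(\sigma_T)$.
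\end{enumerate}
\end{theorem}

The reading of such CLTs in terms of a random walk bridge is due to Marinucci and Peccati \cite{MP} on compact groups, and to \cite{M} in general. Like those papers, we start from the fourth moment theorem \cite{NP}. Traps resemble the admissible blocks used for hierarchical matrices \cite{Ha}. We use two further tools. The first is a covering of any product measure by few traps (Lemma~\ref{lem:cover}). The second is a comparison between the Hilbert--Schmidt and operator norms of an analytic kernel, uniform over all pairs of measures (Lemma~\ref{lem:analytic}). This uniformity is what replaces the hypotheses on the spectrum.

\subsection{Organization of the paper}
Sections~\ref{sec:a} and~\ref{sec:b} contain applications and comparisons with earlier work. Section~\ref{sec:prelim} gathers the tools, Section~\ref{sec:main} states the general theorem, and Section~\ref{sec:proofs} contains the proofs. The two appendices prove the auxiliary results of Section~\ref{sec:prelim}.

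\section{Consequences in regime a): earlier results and applications}\label{sec:a}

On the torus, for large $T$,
\[
\Delta_{T,q}=\max_{r,\lambda}\frac{G_T^{*r}(\{\lambda\})\,G_T^{*(q-r)}(\{z_T-\lambda\})}{G_T^{*q}(\{z_T\})}.
\]
For a single chaos this is the quantity of \cite[Theorem~2]{MP} and \cite[Theorem~1.2]{M}. What is new in this regime is the treatment of general $\varphi$, and the reduction to a single number at frequency zero.

As an illustration, consider arithmetic random waves. Here $G_T$ is uniform on the $\mathcal N_T$ points $\lambda\in\Z^d$ with $\|\lambda\|^2=T$. Let $D_{T,Q}$ be the number of $Q$-tuples of such points with sum zero. In the plane, the CLT fails for $H_Q$, $Q\ge4$ even, along a sequence of density one \cite[Proposition~2.3]{M}. Higher dimensions behave differently.

\begin{proposition}
Let $z_T=0$, let $\mathcal N_T\to\infty$, and let $\varphi$ have even Hermite rank $Q\ge4$. The CLT holds if and only if $D_{T,Q}/\mathcal N_T^{Q/2}\to\infty$. In particular, it holds if $d\ge3$, $\mathcal N_T\ge T^{d/2-1-o(1)}$ and $Q>2d/(d-2)$.
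\end{proposition}

\begin{proof}
We have $\gamma_1=\M_2^2=1/\mathcal N_T$ and $\M_Q^Q=D_{T,Q}/\mathcal N_T^Q$, so Theorem~\ref{thm:zero} gives the equivalence. The measure $G_T^{*(Q/2)}$ charges $O(T^{d/2})$ points. By Cauchy--Schwarz, $\M_Q^Q=\sum_\lambda G_T^{*(Q/2)}(\{\lambda\})^2\gtrsim T^{-d/2}$, which gives the last claim.
\end{proof}

The lower bound on $\mathcal N_T$ is classical for all $T$ when $d\ge5$, for odd $T$ when $d=4$, and for $T\not\equiv0,4,7\pmod 8$ when $d=3$; see \cite{Gr}.

\section{Consequences in regime b): earlier results and applications}\label{sec:b}

\subsection{Between short and long memory}
Let the field be fixed and ergodic, with $z_T=0$ and $\int\psi\neq0$. Sufficient conditions for the CLT in terms of the covariance go back to \cite{BM,GS}, and the ``if'' half of Theorem~\ref{thm:zero}(i) is a H\"older argument of that kind. The non-central theorems of \cite{DM,Ta} assume regular variation. Gass \cite[Section~1.1]{Ga} pointed out the lack of a condition separating the two behaviours when $C\notin L^Q$, and \cite{M} supplied one for a single chaos. Theorem~\ref{thm:zero} decides the question for every function of even rank. For a sequence with covariance $C$ and an even rank $Q\ge4$, the CLT holds exactly when
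\[
\sum_{|k|\le T}C(k)^2=o\bigg(T^{1-2/Q}\Big(\sum_{|k|\le T}C(k)^Q\Big)^{2/Q}\bigg).
\]
Since $\M_Q$ increases with $Q$, we obtain a monotonicity property.

\begin{corollary}
If the CLT holds for one window and one function of even rank $Q\ge4$, then it holds for all windows with nonzero integral and all functions of even rank at least $Q$.
\end{corollary}

\begin{example}[Cantor spectrum]
Let $G$ be the law of $\sum_{k\ge1}\pm3^{-k}$, with independent fair signs. The covariance does not tend to zero. The function $H_2$ is treated in \cite[Example~3.9]{M}. Let $3^n\asymp T$, so that $\gamma_1\asymp2^{-n}$. For even $p$, Lemma~\ref{lem:conc} gives $\M_p^p\asymp G^{*p}(B_{1/T}(0))\le\gamma_1$. Requiring the first $n$ digits to cancel, we get $\M_2^2\asymp2^{-n}$ and $\M_4^4\gtrsim(3/8)^n$. Hence $\gamma_1=o(\M_2)$ and $\M_2=o(\M_4)$, and the CLT holds for every $\varphi$ of even rank.
\end{example}

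\subsection{A central limit theorem at the edge of the spectrum}

\begin{proposition}\label{prop:edge}
Let $E=\R$, $\psi=\mathbf 1_{[0,1]}$, $\varphi=H_q$ and $z_T=q\ge2$. Let $G$ have density $\frac b2(1-|\lambda|)^{b-1}$ on $(-1,1)$, where $b>0$. Then {\rm(D)} holds, and $\beta_T(R)\gtrsim1$ for every $R$. Nevertheless $\widetilde F_T\overset{\rm law}{\to}N_\C$ when $qb=2$, and for no other value of $b$.
\end{proposition}

\begin{proof}
Put $s=r-U$ and $t=W-r$. These variables are nonnegative and independent under $\PP$. On $[0,1]$ their densities are multiples of $s^{rb-1}$ and $t^{(q-r)b-1}$. This gives the first two claims. Since $|\wpsi_T(\xi)|=2|\sin(T\xi/2)/\xi|$, the order of $V_{T,q}$ is $T^{2-qb}$, $\log T$ or $1$ according as $qb<2$, $qb=2$ or $qb>2$.

If $qb<2$, the event $\{s,t\le1/T\}$ has $\Q_{T,q}$-probability $\gtrsim1$. If $qb>2$, the same is true of $\{s\le1/4\le t\le1/2\}$. Each event lies in a trap, so the CLT fails by Theorem~\ref{thm:intro}(ii).

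Let $qb=2$. On a trap of radius $\rho>0$ we have $|\wpsi_T(s+t)|\lesssim(s+t+\rho)^{-1}$. The region $s+t>1$ contributes $O(1)$ to $V_{T,q}$. The rest of a trap which confines $s$ to an interval $I\subset[0,\infty)$ of length at most $2\rho$ contributes at most a constant times
\[
\int_I s^{rb-1}\int_0^\infty\frac{t^{1-rb}\,dt}{(s+t+\rho)^2}\,ds\lesssim\int_I\frac{s^{rb-1}}{(s+\rho)^{rb}}\,ds\le\frac1{rb}+2 .
\]
Traps confining $t$ are symmetric. Thus $\Delta_{T,q}\lesssim1/\log T$, and Theorem~\ref{thm:intro}(i) applies. Finally, $|\E F_T^2|\lesssim\int(q^2-\lambda^2)^{-1}G^{*q}(d\lambda)<\infty$, so $\E\widetilde F_T^2\to0$.
\end{proof}

\subsection{The role of the window}
In both examples below, $E=\R$, $\varphi=H_2$, and the windows are Schwartz functions with positive integral.

\begin{example}[Varying spectrum]\label{ex:gap}
Let $z_T=1$ and $2\lambda_T=1+1/T$. Let $G_T$ give mass $T^{-1/2}$ to each of $\pm\lambda_T$ and spread the remaining mass uniformly on $[-2,2]$. Near $1$, the measure $G_T^{*2}$ consists of a density bounded above and below and an atom of mass $1/T$ at $1+1/T$. So (L), (F) and (D) hold, and $V_{T,2}\asymp T$.

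The path with both steps equal to $\lambda_T$ has $\Q_{T,2}$-probability of order $|\wpsi(1)|^2$. The other paths in a trap with $|S_2-1|\le R/T$ have total probability $O_R(T^{-1/2})$. By Theorem~\ref{thm:main}, $\widetilde F_T$ is asymptotically Gaussian if and only if $\wpsi(1)=0$. Thus the gap in \cite[Theorem~5.9]{M} can be closed only by a criterion that depends on the window.
\end{example}

\begin{example}[No converse for all windows]\label{ex:phase}
Let $z_T=2$, and let $G$ have density proportional to $e^{-1/(1-|\lambda|)}$ on $(-1,1)$. Choose $\psi_0,\psi_1$ with $|\wpsi_0|=|\wpsi_1|$ and
\[
\wpsi_0(\xi)=e^{-|\xi|},\qquad\wpsi_1(\xi)=e^{-|\xi|+i\xi|\xi|}\qquad\text{for }|\xi|\ge1.
\]
The two windows define the same law $\Q_{T,2}$. Put $s=1-U$ and $t=W-1$. The region $s+t<1/T$ is negligible, because it has $\PP$-probability $O(e^{-2T})$ while $V_{T,2}\ge e^{-C\sqrt T}$.

Let $p$ be the probability density proportional to $e^{-2Ts}$ times the density of $s$. Expanding $2Ts+1/s$ at its minimum gives $\|p\|_\infty\lesssim T^{3/4}$. Up to unitary equivalence and an error $o(1)$, the normalized kernels of Section~\ref{sec:chaos} are $\sqrt{p(s)p(t)}$ and $\sqrt{p(s)p(t)}\,e^{-2iT^2st}$, acting on $L^2(\R)$. The first has norm $1$. By Plancherel's theorem the second has norm $O(\|p\|_\infty/T)=o(1)$. By Proposition~\ref{prop:chaos}, $\widetilde F_T$ is asymptotically Gaussian for $\psi_1$ but not for $\psi_0$.
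\end{example}

\section{Preliminaries}\label{sec:prelim}

\subsection{Kernels}
Let $k$ be a bounded Borel function on $A\times B$, and let $\nu,\nu'$ be finite measures on $A,B$. We write $\|k\|_\HS$ for the norm of $k$ in $L^2(\nu\otimes\nu')$. We write $\|k\|_\op$ for the norm of the associated operator from $L^2(\nu')$ to $L^2(\nu)$. Restriction to a smaller rectangle increases neither norm. We use two more elementary facts.
\begin{enumerate}
\item[(K1)] Suppose $k(u,w)=g(u)h(w)\Phi(\mathbf x(u),\mathbf y(w))$, with $g,h$ bounded. Then both norms of $k$ equal those of $\Phi$ with respect to the images of $|g|^2\nu$ and $|h|^2\nu'$ under $\mathbf x$ and $\mathbf y$. Indeed, $f\mapsto g\cdot(f\circ\mathbf x)$ and $f\mapsto h\cdot(f\circ\mathbf y)$ are isometries.
\item[(K2)] If $H\subset L^2(\nu)$ has dimension at most $n$, projection onto $H$ gives
\[
\|k\|_\HS^2\le n\|k\|_\op^2+\int\dist(k(\cdot,w),H)^2\,\nu'(dw).
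\]
\end{enumerate}
The next lemma is proved in Appendix~\ref{app:analytic}. The difficulty is that the measures may concentrate near the zeros of the kernel.

\begin{lemma}\label{lem:analytic}
Let $A\subset\C^p$ and $B\subset\C^n$ be compact, and let $k$ be holomorphic near $A\times B$. There is $L<\infty$ such that $\|k\|_\HS\le L\|k\|_\op$ for all finite measures $\nu$ on $A$ and $\nu'$ on $B$.
\end{lemma}

In regime b), $T^{-d}\wpsi_T(\cdot/T)\to\wpsi$ locally uniformly; on $\Z^d$ this is the convergence of Riemann sums \cite[Lemma~6.1]{M}. If $\int\psi\ne0$, we may change the sign of $\psi$ and find $a\in(0,d^{-1/2})$ such that
\begin{equation}\label{eq:lower}
\operatorname{Re}\wpsi_T\gtrsim T^d\quad\text{on }B_{2a/T}(0).
\end{equation}

\subsection{Wiener chaos}\label{sec:chaos}
We use the spectral representation described in \cite[Section~4.2]{M}; see \cite{NPb} for background. In it, $F_{T,q}$ is the multiple integral $I_q(f_{T,q})$ of
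\[
f_{T,q}(\lambda_1,\dots,\lambda_q)=\wpsi_T(\lambda_1+\dots+\lambda_q-z_T)\in L^2(G_T^{\otimes q}).
\]
For a tensor $f$ of order $q$, let $\|f\|_{(r)}$ be its operator norm as a kernel in the first $r$ and the last $q-r$ variables. Put
\[
\theta_{T,q}=\max_{1\le r<q}\|f_{T,q}\|_{(r)}^2/V_{T,q},
\]
with $\theta_{T,q}=0$ if $V_{T,q}=0$. Let $\nu,\nu'$ be the laws of $U,W$ under $\PP$, and let $k_T(u,w)=\wpsi_T(u-w)$. By (K1),
\begin{equation}\label{eq:dict}
\|f_{T,q}\|_{(r)}=\|k_T\|_\op,\qquad V_{T,q}=\|k_T\|_\HS^2,\qquad
\Q_{T,q}((U,W)\in\Gamma)=\frac{\|k_T\mathbf 1_\Gamma\|_\HS^2}{V_{T,q}}.
\end{equation}

\begin{proposition}\label{prop:chaos}
Suppose that the weights are tight.
\begin{enumerate}
\item[(i)] If $\omega_{T,q}\theta_{T,q}\to0$ for every $q\ge2$, then $\widetilde F_T$ is asymptotically Gaussian.
\item[(ii)] If $\widetilde F_T$ is asymptotically Gaussian and $\omega_{T,q}\theta_{T,q}\to0$ for all but finitely many $q$, then this limit holds for every $q\ge2$.
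\end{enumerate}
\end{proposition}

Part (i) is standard. For finite sums of chaoses, (ii) follows from the work of Herry, Malicet and Poly \cite{HMP}; see also \cite[Section~1.2]{Man}. Appendix~\ref{app:chaos} gives a short proof of the form we need.

\section{The criterion in the general setting}\label{sec:main}

The following two conditions are used only for necessity.

\begin{condition}[Window]\label{cond:W}
One of the following holds.
\begin{enumerate}
\item[(W1)] The window and the gauges are as in Theorem~\ref{thm:intro}(ii).
\item[(W2)] $E$ is compact, $\mu(E)=1$ and $\psi_T\equiv1$.
\item[(W3)] We are in regime b), and (L) holds for each $q\ge2$ with $c_q\ne0$. Moreover, either $E=\R^d$ and $\wpsi$ is real analytic, or $\int\psi\ne0$ and (D) holds for those $q$.
\end{enumerate}
\end{condition}

\begin{condition}[High chaoses]\label{cond:H}
Either $\varphi$ is a polynomial, or we are in regime a) or b), $\gamma_1\to0$, and
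\begin{equation}\label{eq:dom}
\sigma_T^2\gtrsim v_T^2\gamma_p\quad\text{for some }p\ge1.
\end{equation}
\end{condition}

By Lemma~\ref{lem:conc}, \eqref{eq:dom} is automatic when $z_T=0$, the window has nonzero integral and $\varphi$ is not odd. It also holds at any frequency when $C\in L^p$ and $\sigma_T^2\gtrsim T^d$, which is the setting of \cite[Lemma~3.3]{M}. The assumption $\gamma_1\to0$ cannot be omitted. Indeed, if $X\equiv N$, $z_T=0$ and $\varphi$ is an even function with $\varphi(N)\sim N$, then $\widetilde F_T\sim N$ while $\Delta_T=1$.

The central estimate is the following.

\begin{theorem}[Operator norms and traps]\label{thm:norms}
Fix $q\ge2$.
\begin{enumerate}
\item[(i)] Without any assumption, $\theta_{T,q}\le C_m\Delta_{T,q}^{1/(3m+1)}$, where $C_m$ depends only on $m$.
\item[(ii)] Under {\rm(W1)} or {\rm(W2)}, $\Delta_{T,q}\le C\theta_{T,q}$ for large $T$, where $C$ does not depend on $T$, $q$, $G_T$ or $z_T$.
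\item[(iii)] Under {\rm(W3)}, if $c_q\ne0$, then for each $\eps>0$ there is $C$ such that $\Delta_{T,q}\le C\theta_{T,q}+\eps$ for large $T$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Multiscale criterion]\label{thm:main}\leavevmode
\begin{enumerate}
\item[(i)] If the weights are tight and $\Delta_T\to0$, then $\widetilde F_T$ is asymptotically Gaussian.
\item[(ii)] Under Conditions~\ref{cond:W} and~\ref{cond:H}, the weights are tight, and $\widetilde F_T$ is asymptotically Gaussian if and only if $\Delta_T\to0$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:intro} is a special case. The link with \cite{M} is as follows.

\begin{proposition}\label{prop:compare}
Assume {\rm(L)}, {\rm(F)} and {\rm(D)} at a fixed frequency. If $\beta_T(R)\to0$ for all $R$, then $\Delta_{T,q}\to0$. If $\Delta_{T,q}\to0$, then $\beta_T(R)\to0$ for small $R$.
\end{proposition}

\section{Proofs}\label{sec:proofs}

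\subsection{Delocalization controls the operator norm}

\begin{lemma}\label{lem:cover}
Let $\pi,\pi'$ be probability measures on $\wE$, let $|\cdot|_j$ be a gauge, and let $n\ge2$ be an integer. There is a union $\Gamma$ of at most $2n^3$ $0$-traps with $(\pi\otimes\pi')(\Gamma^c)\le4/n$.
\end{lemma}

\begin{proof}
Define the Borel functions
\[
\rho(u)=\min\{t:\pi'(|u-\cdot|_j\le t)\ge1/n\},\qquad
\rho'(w)=\min\{t:\pi(|\cdot-w|_j\le t)\ge1/n\}.
\]
Let $t_i=\min\{t:\pi(\rho\le t)\ge i/n\}$ for $1\le i<n$. Call $(u,w)$ \emph{good} if $|u-w|_j\ge\max(\rho(u),\rho'(w))$ and the closed interval with endpoints $\rho(u),\rho'(w)$ contains some $t_i$.

By Fubini's theorem, the first requirement fails with probability at most $2/n$. If the second fails, then $\rho(u)$ and $\rho'(w)$ lie in the same component of $\R\setminus\{t_1,\dots,t_{n-1}\}$. Each component has mass at most $1/n$ under the law of $\rho$. So the pairs that are not good have measure at most $3/n$.

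Draw independent points $\alpha_l\sim\pi'$ and $\alpha_l'\sim\pi$, for $l\le n^2$. Let $\Gamma$ be the union over $i$ and $l$ of the traps
\[
\{|u-\alpha_l|_j\le t_i\le|u-w|_j\},\qquad\{|w-\alpha'_l|_j\le t_i\le|u-w|_j\}.
\]
Take a good pair with $\rho(u)\le t_i\le\rho'(w)$; the other case is symmetric. Then $t_i\le|u-w|_j$. Moreover, each $\alpha_l$ satisfies $|u-\alpha_l|_j\le t_i$ with probability at least $1/n$. So the pair lies outside $\Gamma$ with probability at most $(1-1/n)^{n^2}\le1/n$. The expected measure of $\Gamma^c$ is therefore at most $4/n$, and some choice of the points works.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:norms}(i)]
Fix $r$ and unit vectors $g\in L^2(\nu)$, $h\in L^2(\nu')$. Apply Lemma~\ref{lem:cover} to $\pi=|g|^2\nu$ and $\pi'=|h|^2\nu'$, once for each gauge, and let $\Gamma$ be the intersection of the $m$ resulting sets. Then $(\pi\otimes\pi')(\Gamma^c)\le4m/n$. Since every $0$-trap lies in a $(1/T)$-trap,
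\[
\Q_{T,q}((U,W)\in\Gamma)\le(2n^3)^m\Delta_{T,q}.
\]
Apply Cauchy--Schwarz separately on $\Gamma$ and on $\Gamma^c$. By \eqref{eq:dict},
\[
V_{T,q}^{-1/2}\iint|k_T(u,w)g(u)h(w)|\,d\nu\,d\nu'\le\sqrt{(2n^3)^m\Delta_{T,q}}+\sqrt{4m/n}.
\]
Take $n=\lceil2\Delta_{T,q}^{-1/(3m+1)}\rceil$, or let $n\to\infty$ if $\Delta_{T,q}=0$.
\end{proof}

\subsection{The operator norm controls traps}

\begin{lemma}\label{lem:poly}
Let $\psi$ be polyhedral, let $k(u,w)=\wpsi(u-w)$, and let $\kappa>0$. There is $C$ such that
\[
\|k\mathbf 1_{\Gamma_1\cap\dots\cap\Gamma_m}\|_\HS\le C\|k\|_\op
\]
for all finite measures $\nu,\nu'$ on $\R^d$ and all $\kappa$-traps $\Gamma_j$ for the gauges $|\langle e_j,\cdot\rangle|$.
\end{lemma}

\begin{proof}
By monotone convergence we may assume that $\nu,\nu'$ have bounded supports. Fix $R\ge4\kappa$ such that all roots of the $p_j$ have modulus at most $R/2$. A number $\eta\in(0,1/8]$ will be chosen at the end.

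\emph{Step 1: cutting a trap into rectangles.}
Write $s=\langle e_j,u\rangle$ and $t=\langle e_j,w\rangle$. Suppose that $\Gamma_j=\{|s-s_0|\le\rho\le|s-t|+\kappa\}$; the other form is symmetric. Cover $[s_0-\rho,s_0+\rho]$ by $\lceil1/\eta\rceil$ intervals $\{|s-c|\le\eta\rho\}$. To each interval attach the \emph{far} rectangle
\[
\{|s-c|\le\eta\rho\}\times\{|t-c|\ge\max(R,\rho/2)\}.
\]
If $\rho<2R$, also attach the \emph{near} rectangle $\{|s-c|\le\eta\rho\}\times\{|t-c|<R\}$.

These rectangles cover $\Gamma_j$. This is clear if $\rho<2R$. If $\rho\ge2R$, a point of the trap with $|s-c|\le\eta\rho$ has $|t-c|\ge\rho-\kappa-\eta\rho\ge\rho/2$.

On a near rectangle, $|s-t|\le2R$. On a far rectangle, every root $\zeta$ of $p_j$ satisfies $|s-c|\le4\eta|c-t-\zeta|$. Hence
\begin{equation}\label{eq:far}
p_j(s-t)=p_j(c-t)(1+O(\eta)),
\end{equation}
and $|p_j(c-t)|$ is bounded below.

Intersecting over $j$, we cover $\bigcap_j\Gamma_j$ by at most $(2\lceil1/\eta\rceil)^m$ rectangles. Fix a nonempty one, $A\times B$, and let $J$ be the set of its near indices. It suffices to prove $\|k\|_\HS\le C\|k\|_\op$ on $A\times B$.

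\emph{Step 2: separating the unbounded variables.}
Write $\xi=\xi'+\xi''$, with $\xi'$ in the span of $\{e_j:j\in J\}$ and $\xi''$ orthogonal to it. Consider the entire function
\[
\mathcal E_J(\xi)=\wpsi(\xi)\prod_{j\notin J}p_j(\langle e_j,\xi\rangle).
\]
By \eqref{eq:poly}, the functions $\xi''\mapsto\mathcal E(\xi'+\xi'')$ all belong to one finite-dimensional translation-invariant space $\mathcal V$ of continuous functions. For a dense set of $\xi'$, the function $\xi''\mapsto\mathcal E_J(\xi'+\xi'')$ is a multiple of one of them. Since $\mathcal V$ is closed under pointwise limits, this function belongs to $\mathcal V$ for every $\xi'$.

Let $(\phi_l)$ be a basis of $\mathcal V$. Coordinates in this basis are finite linear combinations of point evaluations. Therefore
\[
\mathcal E_J(\xi)=\sum_i g_i(\xi')\phi_i(\xi''),\qquad\phi_i(u''-w'')=\sum_l\phi_l(u'')\tau_{il}(w''),
\]
with $g_i$ entire and $\tau_{il}$ continuous. Define the entire kernel
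\[
\Phi_J\big((x,\mathbf a),(y,\mathbf b)\big)=\sum_{i,l}g_i(x-y)\,a_l\,b_{il}.
\]
Choose $w_0\in B$ and put
\[
\mathbf x(u)=\Big(u'-w_0',\ \frac{\phi(u'')}{1+\|\phi(u'')\|}\Big),\qquad
\mathbf y(w)=\Big(w'-w_0',\ \frac{\tau(w'')}{1+\|\tau(w'')\|}\Big).
\]
On $A\times B$, the near inequalities bound $\|u'-w'\|$ by a constant depending only on $R$ and the directions. So $\mathbf x(A)$ and $\mathbf y(B)$ lie in compact sets that are independent of the traps and of $\eta$. Also,
\[
\mathcal E_J(u-w)=(1+\|\phi(u'')\|)(1+\|\tau(w'')\|)\,\Phi_J(\mathbf x(u),\mathbf y(w)).
\]

\emph{Step 3: conclusion.}
Let $L\ge1$ be the largest of the constants given by Lemma~\ref{lem:analytic} for the finitely many kernels $\Phi_J$ on those compact sets. It does not depend on $\eta$. By \eqref{eq:far} and Step 2, on $A\times B$ we have
\[
k=(1+O(\eta))\,k_0,\qquad k_0(u,w)=g(u)h(w)\Phi_J(\mathbf x(u),\mathbf y(w)),
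\]
where $g,h$ are bounded on the supports of the measures. By (K1), $\|k_0\|_\HS\le L\|k_0\|_\op$. Choose $\eta$ so that $|k-k_0|\le|k_0|/(2L)$. Then, on $A\times B$,
\[
\|k\|_\op\ge\|k_0\|_\op-\|k-k_0\|_\HS\ge\frac{\|k_0\|_\HS}{2L}\ge\frac{\|k\|_\HS}{3L}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:norms}(ii)]
If $E=\R^d$, rescale $u,w$ by $T$ and apply Lemma~\ref{lem:poly} with $\kappa=1$, together with \eqref{eq:dict}.

Let $E=\Z^d$. The window is a product of integer intervals with $n_j\asymp T$ points. Cut each coordinate circle into four equal arcs, for both $u$ and $w$. On each of the $16^d$ resulting rectangles, choose real lifts with $|u_j-w_j|\le3\pi/2$, and put $\xi=u-w$. Up to unimodular functions of $u$ and of $w$, the kernel $k_T$ is $\prod_j\sin(n_j\xi_j/2)/\sin(\xi_j/2)$. Compare it with
\[
k'(u,w)=\prod_j\frac{\sin(n_j\xi_j/2)}{\xi_j/2}
=\prod_j\frac{\sin(n_j\xi_j/2)}{\sin(\xi_j/2)}\int_{[-1/2,1/2]^d}e^{i\langle y,u\rangle}e^{-i\langle y,w\rangle}\,dy .
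\]
The first expression shows that $|k_T|\le C|k'|$. The second shows that $\|k'\|_\op\le\|k_T\|_\op$.

Each toral trap lifts into a union of two real traps, because the nearest lift of its centre takes at most two values along an arc. Now multiply the $j$th coordinate by $n_j$. Then $k'$ becomes a multiple of the kernel of the unit cube, and the traps are contained in $\kappa$-traps with $\kappa=\sup_{j,T}n_j/T$. Lemma~\ref{lem:poly} gives the claim.

Under (W2), $k_T(u,w)=\mathbf 1_{u=w}$, and for large $T$ the closed balls of radius $1/T$ are single points. Hence $\Delta_{T,q}$ and $\theta_{T,q}$ both equal $\max_{r,\alpha}\nu(\{\alpha\})\nu'(\{\alpha\})/V_{T,q}$.
\end{proof}

For the default gauge, a $(1/T)$-trap $\Gamma$ with centre $\alpha$ satisfies
\begin{equation}\label{eq:square}
\Gamma\cap\{|u-w|\le R/T\}\subset A\times A,\qquad A=B_{(2R+2)/T}(\alpha).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:norms}(iii)]
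By (L), choose $R$ such that $\Q_{T,q}(|U-W|>R/T)\le\eps/2$ for large $T$. By \eqref{eq:square}, it remains to bound $\|k_T\mathbf 1_{A\times A}\|_\HS^2$. If $\wpsi$ is real analytic, translate by $\alpha$, rescale by $T$, and apply Lemma~\ref{lem:analytic}.

In the other case, (D) and \eqref{eq:lower} give
\[
T^{2d}\nu(A)\nu'(A)\le T^{2d}G_T^{*q}(B_{(4R+4)/T}(z_T))\lesssim T^{2d}G_T^{*q}(B_{a/T}(z_T))\lesssim V_{T,q}.
\]
The decay of $\psi$ implies $|\wpsi_T(\xi)-\wpsi_T(\xi')|\lesssim T^d(T|\xi-\xi'|)^{\delta/2}$. Partition $A$ into at most $n=n(R,\eta)$ sets of diameter at most $\eta/T$. Apply (K2) on $A\times A$ to the space of functions that are constant on each set. This gives
\[
\|k_T\mathbf 1_{A\times A}\|_\HS^2\le n\|k_T\|_\op^2+C_R\,\eta^{\delta}V_{T,q}.
\]
Choose $\eta$ with $C_R\eta^\delta\le\eps/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:compare}]
By \cite[Proposition~5.7]{M} and (D), $V_{T,q}\asymp\wpsi_T(0)^2G_T^{*q}(B_{R/T}(z))$ for each fixed $R$. So \eqref{eq:square} and (F) give
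\[
\Delta_{T,q}\le C_R\,\beta_T(2R+2)+\Q_{T,q}(|U-W|>R/T),
\]
and the first claim follows from (L). For small $R$, the square $B_{R/T}(\alpha)^2$ lies in a trap of radius $1/T$, and $|k_T|\ge c\,\wpsi_T(0)$ on it. Hence $\beta_T(R)\lesssim\Delta_{T,q}$.
\end{proof}

\subsection{Proof of the criterion for general functionals}

\begin{lemma}\label{lem:conc}
In regimes a) and b), the following hold with constants independent of $q$ and $r$.
\begin{enumerate}
\item[(i)] $V_{T,q}\lesssim v_T^2\gamma_q$ and $\|f_{T,q}\|_{(r)}^2\lesssim v_T^2\gamma_r\gamma_{q-r}$.
\item[(ii)] $\gamma_{r+1}\le\gamma_r\lesssim\M_r^r$. If $C_T^r\ge0$, then $G_T^{*r}(B_{1/T}(0))\asymp\M_r^r$.
\item[(iii)] Let $z_T=0$, and let $\int\psi\ne0$ in regime b). Then $\|f_{T,2}\|_{(1)}\gtrsim v_T\gamma_1$. If $C_T^q\ge0$, then $V_{T,q}\gtrsim v_T^2\M_q^q$. If $C_T^r\ge0$ and $C_T^{q-r}\ge0$, then $\|f_{T,q}\|^2_{(r)}\gtrsim v_T^2\M_r^r\M_{q-r}^{q-r}$.
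\end{enumerate}
\end{lemma}

\begin{proof}
Convolution with a probability measure cannot increase the largest mass of a ball, so $\gamma_{r+1}\le\gamma_r$. In regime a), the other claims follow from $k_T=\mathbf 1_{u=w}$ and $G_T^{*r}(\{\lambda\})=\int C_T^r(x)e^{-i\langle x,\lambda\rangle}\mu(dx)$.

Consider regime b). Take $a<d^{-1/2}$, satisfying \eqref{eq:lower} if $\int\psi\ne0$. Let $\chi\in C_c^\infty(B_a(0))$, $0\le\chi\le1$, be the convolution square of a nonzero even nonnegative bump function. Then $\widehat\chi\ge0$ everywhere, $\widehat\chi>0$ on $[-1,1]^d$, and
\begin{equation}\label{eq:chi}
\int_E\widehat\chi(x/T)e^{i\langle x,\lambda\rangle}\mu(dx)=(2\pi T)^d\chi(T\lambda).
\end{equation}
When $E=\Z^d$, we represent $\lambda$ in $[-\pi,\pi)^d$.

(i) Let $g\in L^2(\nu)$ be a unit vector, and put $\widehat g(x)=\int e^{i\langle x,u\rangle}g(u)\nu(du)$. By \eqref{eq:chi} and the inequality $2|g(u)g(u')|\le|g(u)|^2+|g(u')|^2$, for every $y\in E$,
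\[
\int_{y+E_T}|\widehat g|^2d\mu\lesssim T^d\iint\chi(T(u-u'))|g(u)g(u')|\,\nu(du)\nu(du')\le T^d\gamma_r .
\]
Summing over $y\in\lfloor T\rfloor\Z^d$ and using the decay of $\psi$, we get $\int|\psi_T||\widehat g|^2d\mu\lesssim T^d\gamma_r$. The same argument applies to $h\in L^2(\nu')$. Since
\[
\iint k_T(u,w)g(u)h(w)\,d\nu\,d\nu'=\int\psi_T(x)\,\widehat g(x)\,\widehat h(-x)\,\mu(dx),
\]
Cauchy--Schwarz gives the second bound. The first follows in the same way, with $\nu=G_T^{*q}$ and $\nu'=\delta_{z_T}$.

(ii) The bound $\gamma_r\lesssim\M_r^r$ is Esseen's inequality \cite{Es}. To see it, let $A=\{x\in E:\|x\|\le T/2\}$. Then $|\widehat{\mathbf 1}_A|\ge\mu(A)/2$ on $B_{1/T}(0)$, and so
\[
G_T^{*r}(B_{1/T}(\alpha))\le\frac4{\mu(A)^2}\int|\widehat{\mathbf 1}_A(\lambda-\alpha)|^2G_T^{*r}(d\lambda)\le\frac4{\mu(A)}\int_{E_T}|C_T|^rd\mu .
\]
If $C_T^r\ge0$, integrating \eqref{eq:chi} against $G_T^{*r}$ gives
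\begin{equation}\label{eq:ball}
G_T^{*r}(B_{a/T}(0))\gtrsim\M_r^r .
\end{equation}

(iii) The bound on $V_{T,q}$ follows from \eqref{eq:lower} and \eqref{eq:ball}. Testing $k_T$ on the indicator of $B_{a/T}(\lambda)$ in both variables, we get from \eqref{eq:lower} that
\[
\|f_{T,q}\|_{(r)}^2\gtrsim T^{2d}\,G_T^{*r}(B_{a/T}(\lambda))\,G_T^{*(q-r)}(B_{a/T}(\lambda)).
\]
For the last claim, take $\lambda=0$ and use \eqref{eq:ball}. For $q=2$, take the supremum over $\lambda$, and cover a ball of radius $1/T$ by boundedly many balls of radius $a/T$.
\end{proof}

\begin{lemma}\label{lem:reduce}
Under Condition~\ref{cond:H} the weights are tight, and $\widetilde F_T$ is asymptotically Gaussian if and only if $\omega_{T,q}\theta_{T,q}\to0$ for every $q\ge2$.
\end{lemma}

\begin{proof}
For polynomials this is Proposition~\ref{prop:chaos}. Otherwise, Lemma~\ref{lem:conc} and \eqref{eq:dom} give $\omega_{T,q}\lesssim q!c_q^2$ uniformly in $q\ge p$, so the weights are tight. If $q\ge2p$, one of $r$ and $q-r$ is at least $p$. Hence
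\[
\omega_{T,q}\theta_{T,q}\lesssim q!c_q^2\,v_T^2\gamma_p\gamma_1/\sigma_T^2\lesssim\gamma_1\to0,
\]
and Proposition~\ref{prop:chaos} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:norms}(i), $\omega_{T,q}\theta_{T,q}\le C_m\Delta_T^{1/(3m+1)}$. Part (i) then follows from Proposition~\ref{prop:chaos}(i).

For (ii), suppose that $\widetilde F_T$ is asymptotically Gaussian. By Lemma~\ref{lem:reduce}, $\omega_{T,q}\theta_{T,q}\to0$ for each $q\ge2$. By Theorem~\ref{thm:norms}(ii) or (iii), $\omega_{T,q}\Delta_{T,q}\to0$ for each $q\ge2$. Since $\Delta_{T,q}\le1$ and the weights are tight, $\Delta_T\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
(i) Lemma~\ref{lem:conc} gives $\sigma_T^2\asymp V_{T,Q}\asymp v_T^2\M_Q^Q$. So \eqref{eq:dom} holds with $p=Q$, Lemma~\ref{lem:reduce} applies, and $\omega_{T,Q}\gtrsim1$.

Suppose $\M_2=o(\M_Q)$. By H\"older's inequality there is $t\in(0,1]$ such that, for $r<Q$,
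\[
\M_r\le\M_{Q-1}\le\M_2^t\M_Q^{1-t}=o(\M_Q).
\]
Let $q\ge Q$. If $r$ and $q-r$ are both less than $Q$, then $\gamma_r\gamma_{q-r}=o(\M_Q^q)$. Otherwise $\gamma_r\gamma_{q-r}\lesssim\M_Q^Q\M_1$. As $\M_Q\le1$, both quantities are $o(\M_Q^Q)$. By Lemma~\ref{lem:conc}(i), $\omega_{T,q}\theta_{T,q}\to0$, and the CLT follows.

Conversely, the CLT implies $\theta_{T,Q}\to0$. Both $C_T^2$ and $C_T^{Q-2}$ are nonnegative, so Lemma~\ref{lem:conc}(iii) gives
\[
\theta_{T,Q}\gtrsim\M_2^2\,\M_{Q-2}^{Q-2}/\M_Q^Q .
\]
For $Q\ge4$ the right side is at least $(\M_2/\M_Q)^Q$. For $Q=3$ it is at least $(\M_2/\M_3)^6$, because $\M_2^4\le\M_1\M_3^3$. Thus $\M_2=o(\M_Q)$.

(ii) Lemma~\ref{lem:conc} gives $\sigma_T^2\gtrsim v_T^2\M_2^2\gtrsim v_T^2\gamma_2$, so Lemma~\ref{lem:reduce} applies. It also gives $\omega_{T,2}\theta_{T,2}\asymp v_T^2\gamma_1^2/\sigma_T^2$, which proves necessity. Conversely, suppose that this quantity tends to $0$. Then $\gamma_1\to0$, since $\sigma_T\lesssim v_T$. For $q\ge3$ we get $\omega_{T,q}\theta_{T,q}\lesssim v_T^2\gamma_2\gamma_1/\sigma_T^2\lesssim\gamma_1\to0$.
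\end{proof}

\appendix

\section{Chaotic reduction: proof of Proposition~\ref{prop:chaos}}\label{app:chaos}

Write the $q$th chaotic component of $\widetilde F_T$ as $I_q(a_{T,q})+iI_q(b_{T,q})$, with real symmetric tensors $a_{T,q},b_{T,q}$. Conjugation in the complexified Hilbert space preserves $\|\cdot\|_{(r)}$. Hence $\omega_{T,q}\theta_{T,q}\to0$ if and only if $\|a_{T,q}\|_{(r)}+\|b_{T,q}\|_{(r)}\to0$ for $1\le r<q$.

(i) Contractions satisfy $\|a\otimes_ra\|\le\|a\|_{(r)}\|a\|$, so those of $a_{T,q}$ and $b_{T,q}$ tend to zero. From any sequence $T\to\infty$, extract a subsequence along which all covariances of these multiple integrals converge. By the fourth moment theorem \cite{NP}, each integral has a Gaussian limit. By \cite{PT}, any finitely many of them have a jointly Gaussian limit. Tightness of the weights makes the remaining sum uniformly small in $L^2$. Since weak limits of Gaussian laws are Gaussian, every limit point of $\widetilde F_T$ is Gaussian.

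(ii) We use the lower bound in \cite[Theorem~1.3]{AW}, which builds on Lata\l a's inequalities \cite{La}. Keeping only partitions into two blocks, it states that every real $P=\sum_{q\le D}I_q(a_q)$ satisfies
\begin{equation}\label{eq:AW}
p\,\|a_q\|_{(r)}\le C_D\|P\|_{L^p},\qquad p\ge2,\quad1\le r<q\le D .
\end{equation}
It is stated there in finite dimension, with a dimension-free constant, and extends by approximation.

Suppose $\omega_{T,q}\theta_{T,q}\to0$ for $q>D$. Write $\operatorname{Re}\widetilde F_T=P_T+R_T$, where $P_T$ collects the orders up to $D$. From any sequence, extract a subsequence along which $(P_T,R_T)$ converges in law to some $(P,R)$. The variable $P+R$ is Gaussian by assumption, and $R$ is Gaussian by the proof of (i). Both are centered, with variance at most $1$. Hence $\|P\|_{L^p}\le2\sqrt p$.

By hypercontractivity, $\|P_T\|_{L^p}\to\|P\|_{L^p}$. So \eqref{eq:AW} gives $\limsup_T\|a_{T,q}\|_{(r)}\le2C_D/\sqrt p$ for $q\le D$. Let $p\to\infty$, and argue in the same way for the imaginary part.\qed

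\section{Weierstrass preparation and proof of Lemma~\ref{lem:analytic}}\label{app:analytic}

We use three classical facts about the local ring $\mathcal O$ of holomorphic germs; see \cite{GR}. It is Noetherian. The Weierstrass preparation theorem holds in it. Finally, $\bigcap_K(\mathcal I+\mathfrak m^K)=\mathcal I$ for every ideal $\mathcal I$, where $\mathfrak m$ is the maximal ideal (Krull's theorem). Step 3 below adapts a device of Denef and van den Dries \cite{DD}.

Call a family $\mathcal F$ of bounded Borel functions on $A$ \emph{thin} if for each $\eps>0$ there is $K$ with the following property. For every finite measure $\nu$ on $A$, there is a subspace $H\subset L^2(\nu)$ of dimension at most $K$ such that
\[
\dist(f,H)\le\eps\|f\|_{L^2(\nu)}\qquad\text{for all }f\in\mathcal F.
\]
Thinness has three stability properties.
\begin{enumerate}
\item[(T1)] It is preserved by finite unions, by composition with a fixed Borel map, and by multiplication by a fixed bounded function. For the last two, change the measure as in (K1).
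\item[(T2)] A family that is thin on each of finitely many Borel sets covering $A$ is thin on $A$. Indeed, make the sets disjoint and take the direct sum of the subspaces.
\item[(T3)] Let $\mathcal U$ be totally bounded in the supremum norm, with $0<c\le|g|\le C$ for $g\in\mathcal U$. If $\mathcal F$ is thin, so is $\{gf:g\in\mathcal U,\ f\in\mathcal F\}$. Indeed, if $(g_i)$ is a finite $\eps$-net of $\mathcal U$, then $gf$ is within $(1+C)c^{-1}\eps\|gf\|$ of $\sum_ig_iH$.
\end{enumerate}
Consider the following statements, for all $p$, all compact $A\subset\C^p$ and $B\subset\C^n$, and all kernels holomorphic near $A\times B$.
\begin{enumerate}
\item[$(P_n)$] The family $\{k(\cdot,y):y\in B\}$ is thin.
\item[$(P_n')$] For any $k_1,\dots,k_s$, the family $\bigcup_{y\in B}\operatorname{span}\{k_i(\cdot,y):i\le s\}$ is thin.
\end{enumerate}
The lemma follows from $(P_n)$: with $\eps=1/2$, (K2) gives $\|k\|_\HS^2\le K\|k\|_\op^2+\frac14\|k\|_\HS^2$. The statement $(P_0)$ is trivial. We show that $(P_n)$ implies $(P_n')$, and that $(P_{n-1}')$ implies $(P_n)$.

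\emph{Step 1: $(P_n)$ implies $(P_n')$.}
For $I\subset\{1,\dots,s\}$ with $l\ge1$ elements, put
\[
\Omega_I(x_1,\dots,x_l;y)=\det\big(k_i(x_j,y)\big)_{i\in I,\,j\le l}.
\]
This kernel is holomorphic near $A^l\times B$. Given $\nu$, expansion of the determinants gives
\[
\langle\Omega_I(\cdot;y),\Omega_I(\cdot;\tilde y)\rangle_{L^2(\nu^{\otimes l})}=l!\,\det\big(\langle k_i(\cdot,y),k_{i'}(\cdot,\tilde y)\rangle_{L^2(\nu)}\big)_{i,i'\in I}.
\]
Thus $\Omega_I(\cdot;y)\ne0$ in $L^2(\nu^{\otimes l})$ exactly when the $k_i(\cdot,y)$, $i\in I$, span an $l$-dimensional subspace $H_I(y)$ of $L^2(\nu)$. For such $y$, let $\omega(y)$ be $\Omega_I(\cdot;y)$ divided by its norm. By the same identity, $|\langle\omega(y),\omega(\tilde y)\rangle|$ is the product of the cosines of the principal angles between $H_I(y)$ and $H_I(\tilde y)$. The largest angle $\vartheta$ therefore satisfies
\[
\sin^2\vartheta\le2(1-\cos\vartheta)\le\|\omega(y)-\omega(\tilde y)\|^2 .
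\]

By $(P_n)$, the unit vectors $\omega(y)$ lie within $\eps$ of a subspace whose dimension is bounded independently of $\nu$. So they split into boundedly many classes of diameter at most $3\eps$. Pick one $\tilde y$ in each class, for each $I$, and let $H$ be the sum of the spaces $H_I(\tilde y)$. Every $f$ in any $H_I(y)$ is then within $3\eps\|f\|$ of $H$. For each $y$, the span of all the $k_i(\cdot,y)$ in $L^2(\nu)$ is either zero or one of the $H_I(y)$. This proves $(P_n')$.

\medskip
Now assume $(P_{n-1}')$. By compactness, (T1) and (T2), the statement $(P_n)$ for a given kernel is local. That is, it suffices to prove it on some compact product neighbourhood of each $(x_0,y_0)\in A\times B$. We may take $y_0=0$.

\emph{Step 2: the germ of $k(x_0,\cdot)$ at $0$ is not zero.}
Make a linear change of the variable $y=(y',y_n)$ so that $k(x_0,0,y_n)\not\equiv0$. Weierstrass preparation gives, near $(x_0,0)$,
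\[
k(x,y)=g(x,y)\sum_{j=0}^s b_j(x,y')\,y_n^j,
\]
with $g$ and the $b_j$ holomorphic and $g$ nonvanishing. On a small compact product neighbourhood, the sums form a thin family by $(P_{n-1}')$. By (T3), so do the functions $k(\cdot,y)$. In particular, $(P_n)$ holds for every kernel such that the germ of $k(x,\cdot)$ at $y$ is nonzero for all $(x,y)\in A\times B$.

\emph{Step 3: the general case.}
Expand $k(x,y)=\sum_\alpha a_\alpha(x)y^\alpha$ near $(x_0,0)$. By the Noetherian property there is $D$ such that the germs $a_\alpha$ with $|\alpha|\le D$ generate an ideal containing all the others. Let $\mathcal I$ be the ideal of germs at $(x_0,0)$ generated by the products $a_\alpha y^\beta$ with $|\alpha|\le D$ and $|\beta|=D+1$.

Each term of the series with $|\alpha|>D$ belongs to $\mathcal I$. So $k-\sum_{|\alpha|\le D}a_\alpha y^\alpha$ belongs to $\mathcal I+\mathfrak m^K$ for every $K$, and hence to $\mathcal I$. Therefore, near a product $A_0\times B_0$ of small closed polydiscs,
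\[
k(x,y)=\sum_{|\alpha|\le D}a_\alpha(x)k_\alpha(x,y),\qquad k_\alpha(x,y)=y^\alpha+O(\|y\|^{D+1}),
\]
with $k_\alpha$ holomorphic.

For $\mathbf c=(c_\alpha)_{|\alpha|\le D}$ in the unit sphere $\mathbb S$, put $\tilde k((x,\mathbf c),y)=\sum c_\alpha k_\alpha(x,y)$. Its Taylor coefficients in $y$ of order at most $D$ are the $c_\alpha$. So $\tilde k((x,\mathbf c),\cdot)$ has a nonzero germ at every point of the connected set $B_0$. By Step 2, the family $\{\tilde k(\cdot,y):y\in B_0\}$ is thin on $A_0\times\mathbb S$. Finally, with $a=(a_\alpha)_{|\alpha|\le D}$,
\[
k(x,y)=\|a(x)\|\ \tilde k\big((x,a(x)/\|a(x)\|),y\big),
\]
where a fixed unit vector is used when $a(x)=0$. By (T1), the family $\{k(\cdot,y):y\in B_0\}$ is thin on $A_0$. This proves $(P_n)$.\qed

\end{document}
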